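\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{tikz}

\newcommand{\Sg}{\mathbb{S}_g}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bf Integral multiflows on surfaces:\\ the multiflow-multicut gap is linear in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multi-commodity flow instances whose supply and demand edges are drawn together on an orientable surface of genus $g$. We give a combinatorial polynomial-time algorithm that finds an integral multiflow and a multicut whose capacity is at most $62g+48$ times the value of that flow. It follows that the integrality gap of the maximum multiflow LP and the integral multiflow-multicut gap are both $\Theta(g)$. To our knowledge, all earlier upper bounds were at least quadratic in $g$. The algorithm allows vertex capacities, so it also applies to vertex-disjoint paths. It groups the demands into $O(g)$ bundles and shows that each bundle admits a large integral flow, or has a cheap multicut, or reveals a cheap way to lower the genus.
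\end{abstract}

\section{Introduction}

A maximum multiflow can be computed by linear programming, but the best integral multiflow may be far smaller, even if the supply graph $G$ is planar \cite{GVY}. The picture changes if one restricts the topology of $G+H$, the union of the supply graph and the demand edges. When $G+H$ is planar, the integral and fractional optima differ by a constant factor \cite{GKS,HMMSV}. When $G+H$ is embedded on an orientable surface of genus $g$, Huang, Mari, Mathieu and Vygen \cite{HMMV} bounded the factor by $O(g^2\log g)$. They noted a linear lower bound and left open whether a quadratic dependence on $g$ is necessary. We show that the true dependence is linear, even if the integral multiflow is compared with a minimum multicut.

The algorithm of \cite{HMMV} uncrosses a fractional solution until any two of its cycles cross at most once, and then keeps one homotopy class of non-separating cycles. Such a system of curves can have quadratically many classes. We do not round an LP solution. We classify the \emph{demand edges} instead of the flow cycles, and since demand edges are pairwise disjoint, a preprocessing step leaves only $O(g)$ classes. The main point is then to handle one class without losing a second factor of $g$.

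\subsection{Our results}

An instance $(G,H,u)$ consists of a \emph{supply graph} $G=(V,E)$, a loopless \emph{demand graph} $H=(V,D)$, and capacities $u:D\,\dot\cup\,E\,\dot\cup\,V'\to\mathbb{Z}_{>0}$ for some $V'\subseteq V$. The setting of \cite{HMMV} is $V'=\emptyset$. Let $G+H=(V,D\,\dot\cup\,E)$. A \emph{$D$-cycle} is a cycle of $G+H$ with exactly one edge in $D$, and $\cC$ denotes the set of $D$-cycles. A \emph{multiflow} is a feasible solution $f$ of
\begin{equation}\label{eq:lp}
\max\Big\{\sum_{C\in\cC}f_C \;:\; \sum_{C\in\cC:\,x\in C}f_C\le u(x)\ \ (x\in D\cup E\cup V'),\quad f\ge 0\Big\},
\end{equation}
and its \emph{value} is $|f|=\sum_C f_C$. A \emph{multicut} is a set $X\subseteq D\cup E\cup V'$ that meets every $D$-cycle; its capacity is $u(X)=\sum_{x\in X}u(x)$. Write $\nu$ for the maximum value of an integral multiflow, $\nu^*$ for the optimum of \eqref{eq:lp}, and $\tau$ for the minimum capacity of a multicut. Then $\nu\le\nu^*\le\tau$.

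\begin{theorem}\label{thm:main}
Given an instance $(G,H,u)$ and an embedding of $G+H$ on an orientable surface of genus $g$, one can compute in polynomial time an integral multiflow $f$ and a multicut $X$ such that
\[
u(X)\;\le\;(62g+48)\,|f| .
\]
In particular, $\nu^*\le\tau\le(62g+48)\,\nu$.
\end{theorem}

The running time is polynomial also when $g$ is part of the input and capacities are encoded in binary. Theorem~\ref{thm:main} improves all three bounds of \cite{HMMV}: the bound $O(g^2\log g)$ on $\nu^*/\nu$, the bound $O(g^{3.5}\log g)$ on $\tau/\nu$, and the approximation ratio $O(g^2)$ for fixed $g$.

Take $V'=V$ and $u\equiv1$, and replace each edge of the multicut by one of its ends. This gives a theorem of Erd\H{o}s--P\'osa type.

\begin{corollary}\label{cor:vdp}
If $G+H$ is embedded on an orientable surface of genus $g$, one can find in polynomial time, for some $k$, a set of $k$ vertex-disjoint $D$-cycles and a set of at most $(62g+48)k$ vertices that meets all $D$-cycles.
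\end{corollary}

These bounds are optimal up to the constant factor. The next proposition is a variant of the example in \cite{GVY}, on which the lower bound in \cite{HMMV} is also based. It shows in addition that the linear loss persists when the optimum is large.

\begin{proposition}\label{prop:lower}
For all $g,N\ge1$ there is an instance with $u\equiv 1$, embedded on an orientable surface of genus $g$, with $\nu=N$ and $\nu^*\ge(g+\frac12)N$. This holds both for $V'=\emptyset$ and for $V'=V$.
\end{proposition}

So for $g\ge1$ the worst-case ratios $\nu^*/\nu$ and $\tau/\nu$ lie between $g+\frac12$ and $62g+48$. We have not optimized the constants. Orientability is necessary, because $\nu^*/\nu$ is unbounded on the projective plane \cite{GVY,HMMV}. Proposition~\ref{prop:lower} concerns the gaps only; it does not exclude an approximation ratio $o(g)$ relative to the integral optimum.

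\subsection{Related work}

{\bf Planar instances.}
Maximum integral multiflow is NP-hard even when $G+H$ is planar \cite{MP}. The first constant-factor approximations for this case appeared in \cite{GKS,HMMSV}; Garg, Kumar and Seb\H{o} \cite{GKS} proved $\nu^*\le4\nu$ and $\tau\le 2\nu^*$. Schlomberg \cite{Sch24} lowered the integrality gap to less than $3.5$, for edge-disjoint as well as vertex-disjoint paths. For $g=0$ these constants are better than ours.

\medskip\noindent
{\bf Instances of bounded genus.}
The factor $O(g^2\log g)$ in \cite{HMMV} is Greene's bound \cite{Greene} on the number of non-homotopic simple closed curves that pairwise cross at most once. Aougab and Gaster \cite{AG} recently reduced this number to $O(g^2)$, which is tight. Substituting their theorem in \cite{HMMV} gives $\nu^*=O(g^2)\,\nu$. For edge capacities, padded decompositions give $\tau=O(\log g)\,\nu^*$ \cite{LS,CF}, and hence $\tau=O(g^2\log g)\,\nu$. These are the best previous bounds that we know of.

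Schlomberg, Thiele and Vygen \cite{STV} extended the rounding of \cite{HMMV} to vertex-disjoint paths, to weighted demands, and to all uncrossable families of cycles. Our theorem covers the first extension but not the other two. Cycle packing on surfaces is also the subject of Schlomberg's thesis \cite{Sch26}, whose full text we have not consulted.

\medskip\noindent
{\bf Techniques that we build on.}
Our first step adapts the primal-dual method of Williamson, Goemans, Mihail and Vazirani \cite{WGMV}. It was applied to planar multiflows in \cite{GKS} and modified to produce half-integral dual solutions in \cite{GK}. The analysis for vertex weights, by witness sets and Euler's formula, follows \cite{GW,CEV}. Claim~\ref{claim:efficient} is a simple relative of the Efficient Cycle Lemma of \cite{STV}.

Cutting along a shortest dual path \cite{IS,Reif} and reading off a flow from dual distances \cite{Hassin} are classical tools for single-commodity flows in planar graphs. Induction on the genus was used for odd cycles by Conforti et al.\ \cite{CFHJW}. Sun \cite{Sun} combined a primal-dual phase with such an induction to bound the size of a directed feedback vertex set in terms of a fractional cycle packing.

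\section{Preliminaries}\label{sec:prelim}

{\bf Moving the capacities to the vertices.}
Delete loops and isolated vertices, and give each vertex outside $V'$ the total capacity of its incident edges. Subdivide each supply edge once and each demand edge twice. New vertices receive the capacity of their edge, and only the middle third of a demand edge remains a demand edge. Now discard all edge capacities. This does not change the multiflows, and a multicut of the new instance yields a multicut of the old one of no larger capacity.

From now on, therefore, $u:V\to\mathbb{Z}_{>0}$, multicuts are vertex sets, and every end of a demand edge is incident to exactly one demand edge and exactly one supply edge. We also assume that $G+H$ is connected, as its components can be treated separately.

\medskip\noindent
{\bf Embeddings.}
We use standard facts about graphs on surfaces; see \cite{MT}. Let $\Sg$ be the closed oriented surface of genus $g$. The \emph{faces} of an embedded graph are the components of its complement. The embedding is \emph{cellular} if they are all open discs. An embedding determines a cyclic order of the edges at each vertex, and a \emph{corner} is the angle between two consecutive edges. The cyclic orders determine the \emph{facial walks}, which we always traverse with the face on the left.

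Let $K$ be a connected graph embedded on $\Sg$, with $b$ facial walks. Gluing a disc to each facial walk gives a cellular embedding of $K$ on $\mathbb{S}_{h(K)}$, where
\begin{equation}\label{eq:euler}
|V(K)|-|E(K)|+b=2-2h(K).
\end{equation}
We have $h(K)\le g$. In particular we may assume that the embedding of $G+H$ on $\Sg$ is cellular. Subgraphs always inherit their cyclic orders from $G+H$.

By Euler's formula, a simple graph with $n$ vertices embedded on $\Sg$ has at most $3n+6g$ edges, and at most $2n+4g$ edges if it is bipartite.

\medskip\noindent
{\bf Sets of faces.}
In an embedded graph, let $F(v)$ be the set of faces incident to the vertex $v$. For a set $U$ of faces, let $\partial U$ be the set of edges that have a face of $U$ on exactly one side. The \emph{border} $B(U)$ is the set of ends of these edges. Equivalently, $v\in B(U)$ if and only if $F(v)$ meets both $U$ and its complement $\overline U$.

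\begin{definition}
A set $U$ of faces is a \emph{$D$-set} if $\partial U$ contains exactly one demand edge. A vertex set $X$ \emph{covers} $U$ if $X\cap B(U)\neq\emptyset$.
\end{definition}

Every vertex has even degree in $\partial U$. So if $U$ is a $D$-set, then $\partial U$ contains a $D$-cycle. Consequently, a list of $k$ $D$-sets in which each vertex $v$ lies on at most $u(v)$ borders yields an integral multiflow of value $k$.

\begin{fact}\label{fact:incidence}
Let $\cA$ be a family of pairwise disjoint sets of faces of $G+H$, each connected in the dual graph, and let $Y\subseteq V$. The bipartite graph that joins $A\in\cA$ to the vertices of $Y\cap B(A)$ embeds on $\Sg$. Hence
\[
\sum_{A\in\cA}|Y\cap B(A)|\;\le\;2|\cA|+2|Y|+4g .
\]
\end{fact}

\begin{proof}
Each $v\in V$ lies in its own face of the dual graph and can be joined there to the dual vertices in $F(v)$. Contracting each $A\in\cA$ shows that the bipartite graph is a minor of the resulting embedded graph.
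\end{proof}

\section{Overview}

For an induced subgraph $K$ of $G$, let $D_K$ be the set of demand edges with both ends in $K$. The algorithm builds the multicut as follows.

\begin{enumerate}
\item Find a set $X_0\subseteq V$ that covers all $D$-sets of $G+H$, and an integral multiflow of value at least $u(X_0)/(10g+48)$ (Lemma~\ref{lem:cover}). Put $X_0$ into the multicut, and apply Steps 2--4 to each component $K$ of $G-X_0$.
\item Partition $D_K$ into at most $6g$ bundles of parallel demand edges (Lemma~\ref{lem:bundles}).
\item For each bundle, find a vertex set $Z$ and an integral multiflow of value at least $u(Z)/8$, such that deleting $Z$ separates all demands of the bundle or lowers the genus of $K$ (Lemma~\ref{lem:core}).
\item If one of these sets $Z$ lowers the genus, put only this set into the multicut and apply Steps 2--4 to each component of $K-Z$. Otherwise put all of them into the multicut.
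\end{enumerate}

Flows found in vertex-disjoint subgraphs are added up. Among flows that may interfere with each other we keep the largest. The losses therefore add, and do not multiply: we lose $O(g)$ in Step~1, a constant for each of at most $g$ genus reductions, and a constant for each of at most $6g$ bundles. Sections~\ref{sec:cover}--\ref{sec:core} treat Steps 1--3, and Section~\ref{sec:proof} analyzes Step~4.

\section{Covering the $D$-sets (Step 1)}\label{sec:cover}

In this section all faces are faces of $G+H$. We prove the following.

\begin{lemma}\label{lem:cover}
One can compute in polynomial time a set $X_0\subseteq V$ that covers every $D$-set, and an integral multiflow $f_0$, such that $u(X_0)\le(10g+48)|f_0|$.
\end{lemma}

\subsection{Active sets}

\begin{lemma}\label{lem:uncross}
Let $U$ and $U'$ be $D$-sets. Then one of the pairs $(U\cap U',\,U\cup U')$ and $(U\setminus U',\,U'\setminus U)$ consists of two $D$-sets. No vertex lies on more borders of this pair than of the pair $(U,U')$.
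\end{lemma}

\begin{proof}
The function $\rho(U)=|\partial U\cap D|$ is a cut function in the dual graph, so its values on either pair sum to at most $2$. Modulo $2$, it is additive on disjoint unions. If $\rho(U\cap U')$ is odd, then so is $\rho(U\cup U')$. Otherwise $\rho(U\setminus U')$ and $\rho(U'\setminus U)$ are odd. This proves the first statement.

For the second, it suffices by symmetry to consider a vertex $v\notin B(U')$. Then $F(v)$ is contained in $U'$ or disjoint from it. In either case and in either pair, one member does not have $v$ on its border, and the other does if and only if $v\in B(U)$.
\end{proof}

For $X\subseteq V$, let $\cA(X)$ be the family of inclusion-minimal $D$-sets not covered by $X$. We call its members \emph{$X$-active}.

\begin{lemma}\label{lem:active}
Let $X\subseteq V$.
\begin{enumerate}
\item[(a)] If $A\in\cA(X)$ and $U$ is a $D$-set not covered by $X$, then $A\subseteq U$ or $A\cap U=\emptyset$.
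\item[(b)] The $X$-active sets are pairwise disjoint, connected in the dual graph, and computable in polynomial time.
\item[(c)] Let $X'\supseteq X$ and $\cI\subseteq\cA(X)$. Suppose that for each $A\in\cA(X)\setminus\cI$ there is an $A'\in\cI$ with $X'\cap B(A)\cap B(A')\ne\emptyset$. Then $|\cA(X')|\le|\cI|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:uncross}, $A\cap U$ or $A\setminus U$ is a $D$-set not covered by $X$. By minimality it equals $A$.

(b) Take the dual graph, keep only the duals of demand edges, and for each $x\in X$ identify all nodes in $F(x)$. The uncovered $D$-sets correspond to the node sets left by exactly one edge. The minimal ones are the $2$-edge-connected components incident to exactly one bridge. Since each $F(x)$ is connected in the dual graph, (b) follows.

(c) A set $U\in\cA(X')$ contains some $A\in\cA(X)$. If $A\notin\cI$, take $A'\in\cI$ and $x\in X'\cap B(A)\cap B(A')$. As $x\notin B(U)$, we have $F(x)\subseteq U$. So $U$ meets $A'$, and contains it by (a). Thus each of the disjoint sets in $\cA(X')$ contains a member of $\cI$.
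\end{proof}

The next lemma is the witness argument of \cite{WGMV,GW,CEV} in our setting.

\begin{lemma}\label{lem:witness}
Let $S\subseteq V$, and let $Y\subseteq V\setminus S$ be inclusion-minimal such that $S\cup Y$ covers all $D$-sets. Then at most $2|\cA(S)|$ vertices of $Y$ lie on the border of an $S$-active set.
\end{lemma}

\begin{proof}
Let $Y'$ be the set of these vertices; we may assume $Y'\neq\emptyset$. By minimality, each $y\in Y'$ has a \emph{witness}: a $D$-set $U_y$ with $B(U_y)\cap(S\cup Y)=\{y\}$. Choose the witnesses so that $\sum_{y\in Y'}|U_y|\,|\overline{U_y}|$ is minimum.

Suppose that $U_y$ and $U_z$ cross, meaning that they divide the faces into four nonempty parts. Consider the two $D$-sets given by Lemma~\ref{lem:uncross}. Both are covered by $S\cup Y$. Each of $y$ and $z$ covers at most one of them, and no other vertex of $S\cup Y$ covers either. So they are witnesses for $y$ and $z$ in some order. Using them lowers the sum by $2|U_y\setminus U_z|\,|U_z\setminus U_y|$ or by $2|U_y\cap U_z|\,|\overline{U_y\cup U_z}|$, a contradiction.

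Hence the witnesses are cross-free and have a tree representation \cite[Section 13.4]{Schrijver}. That is, there are a tree $T$ with edge set $Y'$ and a map $\varphi$ from the faces to the nodes of $T$ such that the two components of $T-y$ have preimages $U_y$ and $\overline{U_y}$. By Lemma~\ref{lem:active}(a), $\varphi$ maps each $S$-active set to a single node; mark these nodes.

The preimage of a leaf is a $D$-set not covered by $S$, so every leaf is marked. For $y\in Y'$, the set $F(y)$ is split by $U_y$ and by no other witness, so $\varphi(F(y))$ consists of the two ends of the edge $y$. Since $F(y)$ meets an $S$-active set, one of these ends is marked. Now root $T$ at a leaf. Every unmarked node has a child, and this child is marked. So $T$ has at most $2|\cA(S)|$ nodes, and $|Y'|\le2|\cA(S)|$.
\end{proof}

\subsection{Reducing the number of active sets}

Initially there may be many more active sets than units of flow, because many borders can share a vertex of small capacity. We deal with this first.

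\begin{lemma}\label{lem:first}
One can compute in polynomial time a set $W\subseteq V$ and an integral multiflow $f'$ such that $|\cA(W)|\le|f'|$ and $u(W)\le(6g+38)|f'|$.
\end{lemma}

\begin{proof}
Start with $\cL=\cA(\emptyset)$, $\cI=\emptyset$, $W=\emptyset$, and residual capacities $r=u$. We maintain the invariant that $r\ge1$ on the border of each member of $\cL$. Call a vertex $v$ \emph{critical} if $r(v)=1$. Two distinct members of $\cL$ \emph{conflict} if their borders share a critical vertex.

\begin{claim}\label{claim:efficient}
If $\cL\neq\emptyset$, one can find $A\in\cL$ and a set $W_A\subseteq B(A)$ of at most $g+18$ critical vertices that covers every set in conflict with $A$.
\end{claim}

To prove the claim, let $n=|\cL|$, and for a critical vertex $v$ let $\cL_v=\{A\in\cL: v\in B(A)\}$. Form a set $R$ by choosing one vertex $v$ for each inclusion-maximal family $\cL_v$ of size at least two. By Fact~\ref{fact:incidence}, the vertices $v\in R$ with $|\cL_v|=2$ correspond to the edges of a simple graph on $\cL$ that embeds on $\Sg$. So there are at most $3n+6g$ of them. The same fact gives $\sum_{v\in R}(|\cL_v|-2)\le2n+4g$. As $j\le3(j-2)$ for $j\ge3$, we get
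\[
\sum_{v\in R}|\cL_v|\le2(3n+6g)+3(2n+4g)=12n+24g .
\]
Choose $A\in\cL$ with $|R\cap B(A)|\le12+24g/n$. The set $R\cap B(A)$ covers all sets in conflict with $A$. Let $W_A$ be a minimal subset that still does. Then $|W_A|\le\min\{n,\,12+24g/n\}\le12+\sqrt{24g}\le g+18$, which proves the claim.

While $\cL\ne\emptyset$, take $A$ and $W_A$ from the claim. Remove $A$ and all sets in conflict with it from $\cL$, add $A$ to $\cI$, add $W_A$ to $W$, and decrease $r$ by one on $B(A)$. This preserves the invariant, so $r$ stays nonnegative. The final family $\cI$ therefore yields an integral multiflow $f'$ of value $|\cI|$. Lemma~\ref{lem:active}(c) gives $|\cA(W)|\le|\cI|$.

If $\cI=\emptyset$, then $W=\emptyset$. Otherwise, since $r=0$ on $W$, Fact~\ref{fact:incidence} gives
\[
u(W)=\sum_{A\in\cI}|W\cap B(A)|\le2|\cI|+2(g+18)|\cI|+4g\le(6g+38)|\cI|. \qedhere
\]
\end{proof}

\subsection{An integral primal-dual algorithm}

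\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Take $W$ and $f'$ from Lemma~\ref{lem:first}. We build a second multiflow $f''$, starting again from $r=u$. Let $S_1=W$. As long as $\cA(S_t)\neq\emptyset$, round $t$ does the following.
\begin{itemize}
\item Choose an inclusion-maximal family $\cI_t\subseteq\cA(S_t)$ such that each vertex $v$ lies on at most $r(v)$ of its borders.
\item For each $A\in\cI_t$, add one unit of flow on a $D$-cycle in $\partial A$ to $f''$, and decrease $r$ by one on $B(A)$.
\item Let $S_{t+1}=S_t\cup\{v: r(v)=0\}$.
\end{itemize}
At the start of round $t$ we have $r\ge1$ outside $S_t$, so $\cI_t\ne\emptyset$. By maximality, each $A\in\cA(S_t)\setminus\cI_t$ shares a border vertex in $S_{t+1}\setminus S_t$ with a member of $\cI_t$. Lemma~\ref{lem:active}(c) gives $|\cA(S_{t+1})|\le|\cI_t|$. Therefore
\begin{equation}\label{eq:telescope}
\sum_t|\cA(S_t)|\;\le\;|\cA(W)|+\sum_t|\cI_t|\;\le\;|f'|+|f''|.
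\end{equation}
If $S_{t+1}=S_t$, then $\cI_t=\cA(S_t)$. Consecutive rounds of this kind are identical and can be executed at once. There are at most $|V|$ other rounds, so the running time is polynomial.

The final set $S$ covers all $D$-sets. Go through the vertices of $S\setminus W$ in the reverse order of their insertion, breaking ties arbitrarily, and remove a vertex whenever the remaining set still covers all $D$-sets. Call the result $X_0=W\,\dot\cup\,Y$.

Fix a round $t$. When a vertex $y\in Y\setminus S_t$ was examined, all of $S_t\cup Y$ was present and $y$ could not be removed. So Lemma~\ref{lem:witness} applies to $S_t$ and $Y\setminus S_t$, and at most $2|\cA(S_t)|$ vertices of $Y$ lie on borders of members of $\cI_t$. At the end $r=0$ on $Y$, and there are at most $|f''|$ rounds. By Fact~\ref{fact:incidence} and \eqref{eq:telescope},
\[
u(Y)=\sum_t\sum_{A\in\cI_t}|Y\cap B(A)|\le\sum_t\big(2|\cI_t|+4|\cA(S_t)|+4g\big)\le4|f'|+(4g+6)|f''| .
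\]
Hence $u(X_0)\le(6g+42)|f'|+(4g+6)|f''|$. Let $f_0$ be the one of $f'$ and $f''$ with the larger value.
\end{proof}

\section{Grouping the demands into bundles (Step 2)}\label{sec:bundles}

In this section and the next, $K$ is a connected induced subgraph of $G-X_0$. We call the ends of the edges in $D_K$ \emph{terminals}. A terminal $x$ has degree one in $K$, so it occurs exactly once on the facial walks of $K$. Let $\sigma(x)$ be the next terminal on its facial walk (possibly $x$ itself). Then $\sigma$ is a permutation of the terminals.

\begin{definition}
A \emph{bundle} is a sequence of distinct edges $d_i=\{s_i,t_i\}\in D_K$, $i=1,\dots,m$, such that $\sigma(s_i)=s_{i+1}$ and $\sigma(t_{i+1})=t_i$ for $1\le i<m$.
\end{definition}

\begin{lemma}\label{lem:bundles}
The set $D_K$ can be partitioned into at most $6g$ bundles in polynomial time.
\end{lemma}

\begin{proof}
Let $\iota$ exchange the two ends of each edge in $D_K$, and let $\pi=\sigma\circ\iota$. Let $c$ be the number of cycles of $\sigma$, and $n_j$ the number of cycles of $\pi$ of length $j$. Put $h=h(K)$ and $g'=h(K+D_K)$.

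A facial walk of $K+D_K$ that reaches a terminal $x$ along its supply edge continues to $\iota(x)$, and then follows a facial walk of $K$ up to $\pi(x)$. So the facial walks of $K+D_K$ are those of $K$ without terminals, together with one walk for each cycle of $\pi$. The walk of a cycle of length $j$ makes exactly $j$ steps along demand edges. Applying \eqref{eq:euler} to both graphs gives $|D_K|+c-\sum_jn_j=2(g'-h)$. Since $\sum_jjn_j=2|D_K|$, this means
\begin{equation}\label{eq:excess}
\sum_j(j-2)n_j=4(g'-h)-2c .
\end{equation}

We next show that
\begin{equation}\label{eq:monogons}
n_1\le2(g-g').
\end{equation}
Consider the faces of $K+D_K$ on the original surface $\Sg$; they need not be discs. Suppose that one of them is bounded by a single facial walk, and that this walk makes exactly one step along a demand edge. Then the faces of $G+H$ inside it form a $D$-set whose border lies in $V(K)$. This is impossible, as $X_0$ covers every $D$-set.

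Let $b_i$ be the number of walks that bound the $i$-th face. We have just seen that each walk counted by $n_1$ belongs to a face with $b_i\ge2$. Thus $n_1\le2\sum_i(b_i-1)$. By \eqref{eq:euler}, a thin neighbourhood of $K+D_K$ has Euler characteristic $2-2g'-\sum_ib_i$. The $i$-th component of its complement has Euler characteristic at most $2-b_i$. Adding up, $2-2g\le2-2g'-2\sum_i(b_i-1)$, which proves \eqref{eq:monogons}.

Now form a graph on the terminals whose edges are those of $D_K$, together with an edge $\{x,y\}$ for each $2$-cycle $(x\;y)$ of $\pi$. Its components are alternating paths and cycles. Each can be written as $s_1,t_1,s_2,t_2,\dots,s_m,t_m$, where $\{s_i,t_i\}\in D_K$ and $(t_i\;s_{i+1})$ is a $2$-cycle of $\pi$ for $i<m$. The latter says that $\sigma(s_i)=s_{i+1}$ and $\sigma(t_{i+1})=t_i$. So each component is a bundle.

If the component is a cycle, then $(s_1\,\dots\,s_m)$ is a cycle of $\sigma$. Hence at most $c$ components are cycles. The ends of the paths are the terminals that lie in no $2$-cycle of $\pi$. By \eqref{eq:excess} and \eqref{eq:monogons}, the number of paths is
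\[
\frac12\sum_{j\ne2}jn_j\;\le\;2n_1+\frac32\sum_j(j-2)n_j\;\le\;4(g-g')+6(g'-h)-3c\;\le\;6g-3c .
\]
So there are at most $6g$ bundles in total.
\end{proof}

\section{Routing and cutting one bundle (Step 3)}\label{sec:core}

We say that $Z\subseteq V(K)$ \emph{separates} a demand edge $\{s,t\}$ if it meets every $s$-$t$-path in $K$. We say that $Z$ \emph{lowers the genus} if $h(K')<h(K)$ for every component $K'$ of $K-Z$. Both properties can be tested in polynomial time. The constants in the following lemma do not depend on $g$.

\begin{lemma}\label{lem:core}
Given a bundle, one can compute in polynomial time an integral multiflow $f$ in $K+D_K$ and a set $Z\subseteq V(K)$ such that
\begin{enumerate}
\item[(a)] $Z$ separates every demand edge of the bundle and $u(Z)\le8|f|$, or
\item[(b)] $Z$ lowers the genus and $u(Z)\le4|f|$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma. Let $h=h(K)$. We leave the original surface and work with the cellular embedding of $K$, without demand edges, on $\mathbb{S}_h$. There $s_1,\dots,s_m$ lie in this cyclic order on one face, and so do $t_m,\dots,t_1$. The two faces may coincide.

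\subsection{Opening the graph along a shortest path}

A \emph{face path} is a sequence $F_0,v_1,F_1,\dots,v_p,F_p$ of faces and vertices of $K$ in which consecutive entries are incident; repetitions are allowed. Its weight is $\sum_ju(v_j)$. Let $P=(F_0,v_1,\dots,v_p,F_p)$ be a face path of minimum weight from the face of the $s_i$ to the face of the $t_i$. Its entries are distinct because capacities are positive. No $v_j$ is a terminal, since a terminal is incident to only one face.

For each $j$, choose a corner of $v_j$ in $F_{j-1}$ and one in $F_j$. Split $v_j$ at these corners into two \emph{copies}, joined by a new edge that has $F_{j-1}$ on one side and $F_j$ on the other. We call the new edges \emph{rungs}, and give both copies the capacity $u(v_j)$. The resulting graph $K^+$ has the same faces as $K$, and contracting the rungs gives back $K$. The \emph{image} of a vertex of $K^+$ is the corresponding vertex of $K$.

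Let $K^\circ$ arise from $K^+$ by deleting the rungs. This merges $F_0,\dots,F_p$ into one face $\Phi$, which is a disc. We view $\Phi$ as a polygon whose boundary is its facial walk. The rungs are disjoint diagonals of this polygon, and each of them separates all $s_i$ from all $t_i$.

Because the surface is oriented, the walk around $\Phi$ follows the boundaries of $F_0$ and $F_p$ in the direction of their own facial walks. It therefore meets a cyclic shift of $s_1,\dots,s_m$, and then a cyclic shift of $t_m,\dots,t_1$. For $p=0$ this holds by the definition of a bundle. After renumbering the demand edges cyclically, the order is
\[
s_1,\dots,s_m,\quad t_q,\dots,t_1,\quad t_m,\dots,t_{q+1}
\]
for some $1\le q\le m$. We treat the two \emph{groups} $d_1,\dots,d_q$ and $d_{q+1},\dots,d_m$ separately, omitting the second if it is empty. Within a group the pairs are nested, and this is all we use. So it suffices to describe the first group.

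Draw $d_1,\dots,d_q$ as disjoint diagonals of $\Phi$. This embeds $\widehat K=K^\circ+\{d_1,\dots,d_q\}$ on $\mathbb{S}_h$ and divides $\Phi$ into faces $\Phi_0,\dots,\Phi_q$, with $d_i$ between $\Phi_{i-1}$ and $\Phi_i$. Since a rung separates the $s_i$ from the $t_i$, one of its ends lies between $t_1$ and $s_1$, and the other between $s_q$ and $t_q$. So each $v_j$ has a copy $v_j'$ incident to $\Phi_0$, and its other copy $v_j''$ is incident to $\Phi_q$. See Figure~\ref{fig:polygon}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.65]
\draw[thick] (0,0) rectangle (6,4);
\foreach \y in {1,2,3}{
  \draw[blue,thick] (0,\y) -- (6,\y);
  \node[left] at (0,\y) {$s_{\y}$};
  \node[right] at (6,\y) {$t_{\y}$};}
\foreach \y in {0,1,2,3}{\node at (3,\y+0.5) {$\Phi_{\y}$};}
\foreach \x in {1,2}{
  \draw[dashed] (2*\x,0) -- (2*\x,4);
  \node[below] at (2*\x,0) {$v'_{\x}$};
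  \node[above] at (2*\x,4) {$v''_{\x}$};}
\end{tikzpicture}
\caption{The polygon $\Phi$ for $p=2$ and $q=3$. The rungs (dashed) divide it into $F_0,F_1,F_2$. The demand edges (horizontal) divide it into $\Phi_0,\dots,\Phi_3$.}
\label{fig:polygon}
\end{figure}

Define a digraph $\Gamma$ whose nodes are the faces of $\widehat K$. It has two kinds of arcs:
\begin{itemize}
\item for each vertex $x$ of $\widehat K$ and each ordered pair $(F,F')$ of distinct faces incident to $x$, an arc from $F$ to $F'$ \emph{through} $x$, of length $u(x)$;
\item for $i=1,\dots,q$, an arc from $\Phi_i$ to $\Phi_{i-1}$, of length $0$.
\end{itemize}
This digraph is strongly connected. Let $\lambda(F)$ be the distance from $\Phi_0$ to $F$, and let $k=\lambda(\Phi_q)$. Note that $k$ is a positive integer.

\subsection{Obtaining a flow}

\begin{claim}\label{claim:flow}
One can compute in polynomial time an integral multiflow in $K+D_K$ of value $\lceil k/2\rceil$.
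\end{claim}

\begin{proof}
For each integer $0\le z<\lceil k/2\rceil$, let $U_z$ be the set of faces $F$ of $\widehat K$ with $\lambda(F)\le z$. The arcs of length zero ensure that
\[
0=\lambda(\Phi_0)\le\lambda(\Phi_1)\le\dots\le\lambda(\Phi_q)=k .
\]
So $\partial U_z$ contains exactly one demand edge $d_i$, and hence an $s_i$-$t_i$-path in $K^\circ$. The image of this path contains an $s_i$-$t_i$-path in $K$. Send one unit of flow along the $D$-cycle that it forms with $d_i$. The number of distinct sets $U_z$ is at most the number of faces, so this takes polynomial time.

It remains to check the capacities. On the faces incident to a vertex $x$ of $\widehat K$, the values of $\lambda$ differ by at most $u(x)$. Thus $x\in B(U_z)$ for at most $u(x)$ values of $z$. This settles the vertices that were not split.

Consider a split vertex $v_j$. If $u(v_j)>\lfloor k/2\rfloor$, then $u(v_j)$ is at least the total value of the flow. Otherwise, since $v_j''$ is incident to $\Phi_q$, every face $F$ incident to $v_j''$ has $\lambda(F)\ge k-u(v_j)\ge\lceil k/2\rceil$. Then $v_j''$ lies on none of the borders $B(U_z)$, while $v_j'$ lies on at most $u(v_j)$ of them.
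\end{proof}

\subsection{Obtaining a cut}

Take a shortest path from $\Phi_0$ to $\Phi_q$ in $\Gamma$, and divide it into \emph{pieces} at its visits to $\{\Phi_0,\dots,\Phi_q\}$. A piece from $\Phi_a$ to $\Phi_b$ is \emph{forward} if $a<b$, and then it \emph{spans} $d_{a+1},\dots,d_b$. The forward pieces have total length at most $k$, and each of $d_1,\dots,d_q$ is spanned by one of them.

The path $P$ may be far too heavy to delete. The next claim shows that each piece needs only a part of $P$ that is no heavier than the piece itself.

\begin{claim}\label{claim:cut}
Given a forward piece $Q$ of length $\ell$, one can compute in polynomial time a set $Z_Q\subseteq V(K)$ with $u(Z_Q)\le2\ell$ that separates every demand edge spanned by $Q$ or lowers the genus.
\end{claim}

\begin{proof}
Let $Q$ lead from $\Phi_a$ to $\Phi_b$. It has no arc of length zero, since such an arc is a piece by itself and is not forward. If $Q$ has an arc through $s_i$ or $t_i$ with $i\le q$, then $Q$ is a single arc from $\Phi_{i-1}$ to $\Phi_i$, and we let $Z_Q$ consist of that terminal. So assume that it has no such arc.

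Let $x_1,\dots,x_n$ be the vertices through which the arcs of $Q$ pass. They are distinct, as otherwise $Q$ could be shortened. The inner nodes of $Q$ are distinct faces of $K$ other than $F_0,\dots,F_p$.

Choose a corner $c$ of $x_1$ in $\Phi_a$ and a corner $c'$ of $x_n$ in $\Phi_b$. These are two distinct corners of the polygon $\Phi$. Among the polygons $F_0,\dots,F_p$ into which the rungs divide $\Phi$, choose $F_\alpha$ containing $c$ and $F_\beta$ containing $c'$. The images of $x_1,\dots,x_n$ and the inner nodes of $Q$ form a face path of weight $\ell$ from $F_\alpha$ to $F_\beta$. Since $P$ has minimum weight, its part between $F_\alpha$ and $F_\beta$ has weight at most $\ell$. Let $Z_Q$ consist of the vertices of these two face paths. Then $u(Z_Q)\le2\ell$.

Draw a simple arc $\eta$ from $c'$ to $c$ through the interior of $\Phi$, crossing only the rungs between $F_\alpha$ and $F_\beta$. Continue from $x_1$ to $x_n$ through the faces and vertices of $Q$. This gives a simple closed curve $\zeta$ on $\mathbb{S}_h$. Let $K^-$ arise from $K^+$ by deleting all vertices whose image is in $Z_Q$. Then $\zeta$ is disjoint from $K^-$, and contracting the rungs that remain in $K^-$ gives $K-Z_Q$.

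Suppose first that $\zeta$ does not separate $\mathbb{S}_h$. Cut the surface along $\zeta$ and close the two holes with discs. This embeds $K^-$, and hence $K-Z_Q$, on $\mathbb{S}_{h-1}$ with unchanged cyclic orders. So $Z_Q$ lowers the genus.

Now suppose that $\zeta$ separates $\mathbb{S}_h$. The two discs into which $\eta$ cuts $\Phi$ then lie in different components of $\mathbb{S}_h\setminus\zeta$. For $a<i\le b$, the diagonal $d_i$ separates $c$ from $c'$, so $s_i,t_i$ alternate with $c,c'$ around the polygon. Thus $s_i$ is on the boundary of one disc and $t_i$ on the boundary of the other. Neither lies on $\zeta$, so they are in different components of $\mathbb{S}_h\setminus\zeta$. Hence there is no $s_i$-$t_i$-path in $K^-$, and none in $K-Z_Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Apply Claims~\ref{claim:flow} and~\ref{claim:cut} to each of the at most two groups, and let $f$ be the larger flow. For each group, $\sum_Qu(Z_Q)\le2k\le4|f|$, where the sum is over its forward pieces. If some $Z_Q$ lowers the genus, then (b) holds with $Z=Z_Q$. Otherwise (a) holds for the union $Z$ of the sets $Z_Q$ of both groups.
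\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to analyze the recursion in Step~4.

\begin{lemma}\label{lem:recursion}
For every connected induced subgraph $K$ of $G-X_0$, one can compute in polynomial time an integral multiflow $f_K$ and a multicut $X_K$ of $K+D_K$ such that $u(X_K)\le(48g+4h(K))\,|f_K|$.
\end{lemma}

\begin{proof}
We use induction on $h(K)$. If $D_K=\emptyset$, take $f_K=0$ and $X_K=\emptyset$. Otherwise partition $D_K$ into at most $6g$ bundles by Lemma~\ref{lem:bundles}; in particular $g\ge1$. Apply Lemma~\ref{lem:core} to each bundle.

If outcome (a) occurs for all bundles, let $X_K$ be the union of the sets $Z$, and let $f_K$ be the largest of the flows. Then $X_K$ is a multicut and $u(X_K)\le6g\cdot8|f_K|$.

Otherwise we have a flow $f'$ and a set $Z$ that lowers the genus, with $u(Z)\le4|f'|$. Apply the induction hypothesis to the components $K'$ of $K-Z$. They are vertex-disjoint, so $f''=\sum_{K'}f_{K'}$ is a multiflow. A $D$-cycle of $K+D_K$ that avoids $Z$ lies in $K'+D_{K'}$ for some component $K'$. Hence $X_K=Z\cup\bigcup_{K'}X_{K'}$ is a multicut, and
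\[
u(X_K)\le4|f'|+(48g+4h(K)-4)\,|f''| .
\]
Let $f_K$ be the one of $f'$ and $f''$ with the larger value.

The recursion has depth at most $h(K)\le|E|$, and the graphs at any one depth are vertex-disjoint. So the running time is polynomial.
\end{proof}

To prove Theorem~\ref{thm:main}, take $X_0$ and $f_0$ from Lemma~\ref{lem:cover} and apply Lemma~\ref{lem:recursion} to every component $K$ of $G-X_0$. As above, $f_1=\sum_Kf_K$ is an integral multiflow and $X=X_0\cup\bigcup_KX_K$ is a multicut. Since $h(K)\le g$,
\[
u(X)\;\le\;(10g+48)|f_0|+52g\,|f_1|\;\le\;(62g+48)\max\{|f_0|,|f_1|\}.
\]
We output $X$ and the larger of the two flows. \qed

\section{Proof of Proposition~\ref{prop:lower}}

Represent $\Sg$ as a regular $(4g+2)$-gon with opposite sides glued by translations. Fix a round disc $\Delta$ in the interior of the polygon, with the same centre. For each of the $2g+1$ pairs of opposite sides, draw $N$ parallel segments that join these sides perpendicularly. Place them so close to the centre that any two segments of different directions cross in the interior of $\Delta$, and so that no three pass through one point. Each segment closes up to a curve on $\Sg$.

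Put a vertex at each crossing and at each point where a curve meets the boundary of $\Delta$. The part of a curve outside $\Delta$ is a demand edge, and the parts inside are supply edges. Split each crossing into two adjacent vertices of degree three, so that both curves use the new edge. All capacities are~$1$.

Half a unit of flow on each curve is feasible, for edge and for vertex capacities. So $\nu^*\ge(2g+1)N/2$. The $N$ curves of one direction are disjoint, so $\nu\ge N$.

Two supply paths that serve demands of different directions have alternating ends on the boundary of $\Delta$. They therefore share an inner vertex and, as this vertex has degree three, also an edge. Hence an integral multiflow serves only one direction, and $\nu=N$. \qed

\end{document}
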